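\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Dissipation at and beyond the critical disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the system $\d u_t(x)=(\mathcal Gu_t)(x)\,\d t+\lambda\sigma(u_t(x))\,\d B_t(x)$ on $\Z^d$, started from a point mass, where $\mathcal G$ generates a random walk and $\sigma$ is Lipschitz with $\sigma(0)=0$. Chen, Cranston, Khoshnevisan and Kim found a threshold $\lambda_c$ above which the total mass tends to zero, and left the critical case open. We prove that if $a=|\sigma'(0)|>0$, then $\lambda_c=\beta_c/a$, where $\beta_c$ is the threshold of the linear system. For every $\lambda>\lambda_c$ the mass decays exponentially, at exactly the rate of the linearized system. For $d\ge3$ and $\lambda=\lambda_c$, the mass has an almost surely positive limit provided that $|\sigma(z)|\le az+O(z^{1+\eps})$ near zero. Some such condition is necessary: there is a continuously differentiable $\sigma$ for which the critical mass tends to zero.
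\end{abstract}

\section{Introduction}

Fix a probability mass function $\tau$ on $\Z^d$ that has mean zero and whose support is finite and spans $\R^d$. Put
\[
(\mathcal Gh)(x):=\sum_{y\in\Z^d}[h(x+y)-h(x)]\tau(y).
\]
Given independent standard Brownian motions $\{B(x)\}_{x\in\Z^d}$, we study the system
\begin{equation}\label{SHE}
\d u_t(x)=(\mathcal Gu_t)(x)\,\d t+\lambda\sigma(u_t(x))\,\d B_t(x),\qquad u_0=c_0\delta_0 .
\end{equation}
Here $c_0,\lambda>0$, and $\sigma:\R\to\R$ is Lipschitz with $\sigma(0)=0$. There is a unique strong solution \cite{SS}, and it is nonnegative. Its total mass
\[
m_t=m_t(\lambda):=\sum_{x\in\Z^d}u_t(x)
\]
is a positive martingale, and so has an almost sure limit $m_\infty$.

\begin{definition}
Following \cite{CCKK}, we call \eqref{SHE} \emph{globally dissipative} when $m_\infty=0$ a.s.
\end{definition}

Chen, Cranston, Khoshnevisan and Kim \cite[Theorem 1.1]{CCKK} assume in addition that $\inf_z|\sigma(z)/z|>0$. They prove that \eqref{SHE} is globally dissipative for all $\lambda>0$ if $d\le2$. For $d\ge3$ they find $\lambda_c\in(0,\infty)$ such that it is globally dissipative for $\lambda>\lambda_c$ and is not for $\lambda<\lambda_c$. They leave the case $\lambda=\lambda_c$ open. They also bound $m_t$ by a random multiple of $\exp(-vt^{1/3})$ if $d=1$ and of $\exp(-v\sqrt{\log t})$ if $d=2$, and leave open whether these bounds are sharp.

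We answer both questions in terms of the parabolic Anderson model. Let $W_t=W^\beta_t$ be the total mass when $\lambda\sigma(z)=\beta z$ and $c_0=1$, and define
\[
\Lambda(\beta):=-\lim_{t\to\infty}\frac1t\E\log W_t^\beta,\qquad
\beta_c:=\sup\{\beta\ge0:\ \Lambda(\beta)=0\}.
\]
The function $\Lambda$ is continuous and nondecreasing, and $\Lambda(0)=0$ (Lemma \ref{lem:free}). Thus $\Lambda(\beta)>0$ exactly when $\beta>\beta_c$. We impose no lower bound on $\sigma$, and write
\[
\underline a:=\liminf_{z\downarrow0}\frac{|\sigma(z)|}z,\qquad
\overline a:=\limsup_{z\downarrow0}\frac{|\sigma(z)|}z .
\]

\begin{theorem}\label{th:main}
We have $\beta_c=0$ if $d\le2$, and $0<\beta_c<\infty$ if $d\ge3$. For every $\lambda>0$ the following hold.
\begin{enumerate}
\item[(i)] Almost surely,
\begin{equation}\label{rate}
-\Lambda(\lambda\overline a)\le\liminf_{t\to\infty}\frac{\log m_t}t\le\limsup_{t\to\infty}\frac{\log m_t}t\le-\Lambda(\lambda\underline a).
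\end{equation}
\item[(ii)] If $d\ge3$ and $\lambda|\sigma(z)|\le\beta_cz+O(z^{1+\eps})$ as $z\downarrow0$, for some $\eps>0$, then $m_\infty>0$ almost surely.
\end{enumerate}
\end{theorem}

For every $\sigma$ considered in \cite{CCKK}, the decay is therefore exponential when $d\le2$, and $\beta_c/\overline a\le\lambda_c\le\beta_c/\underline a$ when $d\ge3$. If $\sigma$ has a derivative at zero, we obtain the whole phase diagram at once.

\begin{corollary}\label{cor}
Suppose that $|\sigma(z)|/z\to a>0$ as $z\downarrow0$, and set $\lambda_c:=\beta_c/a$. Then
\[
\lim_{t\to\infty}t^{-1}\log m_t(\lambda)=-\Lambda(\lambda a)\qquad\text{a.s.},
\]
and this limit is negative exactly when $\lambda>\lambda_c$. If $\lambda<\lambda_c$, then $m_\infty(\lambda)>0$ a.s. If $d\ge3$ and $|\sigma(z)|\le az+O(z^{1+\eps})$ for some $\eps>0$, then also $m_\infty(\lambda_c)>0$ a.s.
\end{corollary}

The last condition holds, for example, if $\sigma$ is $C^{1,\eps}$ near the origin, or is positive and concave just to its right. One might hope that every $\sigma$ in \cite{CCKK} gives survival at $\lambda_c$ and exponential decay above it. Both statements are false.

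\begin{theorem}\label{th:ex}
Let $d\ge3$ and $c_0>0$. For each of the following there is a Lipschitz $\sigma$ with $|z|\le|\sigma(z)|\le2|z|$ that has the stated property.
\begin{enumerate}
\item[(i)] $\sigma$ is continuously differentiable, and $m_\infty(\lambda_c)=0$ a.s.
\item[(ii)] For some $\lambda>\lambda_c$, the first and last inequalities in \eqref{rate} are a.s.\ equalities and $\limsup_{t\to\infty}t^{-1}\log m_t(\lambda)=0$ a.s.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not find the exact rate of convergence of $|\sigma(z)|/z$ to $a$ that separates critical survival from critical dissipation. The near-critical estimates of \cite{JL4} for discrete polymers suggest a negative power of $\log(1/z)$.
\end{remark}

Some comments on earlier work are in order. The linear system is a directed polymer in continuous time. For discrete-time polymers, exponential decay in dimensions one and two is due to Comets and Vargas \cite{CV} and Lacoin \cite{L10}. Bertin \cite{Be} adapted Lacoin's proof to the parabolic Anderson model. Together with the comparison theorem of Cox, Fleischmann and Greven \cite{CFG}, this already gives exponential decay for \eqref{SHE} with the simple random walk in $d\le2$, though not the rate.

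The closest results for $d\ge3$ are those of Junk and Lacoin \cite{JL1,JL2}, for the linear model in discrete time. They prove that the mass decays exponentially whenever it tends to zero above the $L^2$ threshold. They deduce survival at $\beta_c$ when $\beta_c$ exceeds that threshold, which for the simple random walk rests on \cite{BT,BS}. They also determine the tail of the limiting mass \cite{JL3} and give bounds on the free energy near $\beta_c$ \cite{JL4}.

These linear results cannot settle the critical nonlinear problem by comparison. If $\lambda|\sigma(z)|>\beta_cz$ for all small $z>0$, then every linear coefficient that dominates $\lambda|\sigma|$ near zero is supercritical. Our main tools for this case are a bound on a space-time $\ell^r$ norm of the critical linear solution (Proposition \ref{pr:lin}) and a supermartingale built from that norm (\S\ref{sec:crit}).

We prove the linear estimates that we need, and several ideas in those proofs are borrowed. Lemma \ref{lem:one} adapts the spine argument of \cite{JL1} and the fractional moment criterion of \cite{CV}. Lemma \ref{lem:tail} is a space-time counterpart of the tail bound in \cite{JL3}, and takes the place of the localization arguments of \cite{CH,JL1}. The last step of Lemma \ref{lem:two} is a finite-size criterion in the manner of \cite{DGLT}. Convex comparison in the noise level appears in \cite{CFG,CY}. The idea of treating excess noise as an independent field, whose effect is controlled by point-to-point moments, comes from Lacoin \cite{L25}.

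Throughout, $\|\cdot\|_q$ is the $\ell^q$ norm and $|x|$ is the maximum norm on $\Z^d$. We write $\ell^1_+$ for the set of nonzero, nonnegative, summable functions on $\Z^d$. The constants $c,C\in(0,\infty)$ may change from line to line.

\section{Some technical estimates}

Let $X$ be the rate-one random walk, independent of the noise, that jumps from $x$ to $x-y$ with probability $\tau(y)$. We write $\mathbf P_y,\mathbf E_y$ for averages over $X$ alone when $X_0=y$. Set $p_t(x):=\mathbf P_0\{X_t=x\}$ and $K_q(t):=\|p_t\|_q^q$. If $R$ is the range of $\tau$, then
\begin{equation}\label{walk}
\|p_t\|_\infty\le C(1+t)^{-d/2},\qquad
\mathbf P_0\Big\{\sup_{s\le t}|X_s|>t^2\Big\}\le\e^{2t-t^2/R}.
\end{equation}
The first bound is standard, and the second is Chernoff's bound for the number of jumps. We also use the standard facts that $\sum_xp_t(x)^\theta<\infty$ for all $\theta>0$, and that $\int_0^\infty K_2=\infty$ when $d\le2$.

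By a \emph{coefficient} we mean a bounded, progressively measurable field $b=b_t(x)$. For $w\in\ell^1_+$, consider
\begin{equation}\label{lin}
\d v_t(x)=(\mathcal Gv_t)(x)\,\d t+b_t(x)v_t(x)\,\d B_t(x),\qquad v_0=w .
\end{equation}
Its solution is given by the Feynman--Kac formula
\begin{equation}\label{FK}
v_t(x)=\sum_yw(y)\,\mathbf E_y[\mathcal E_t(b,B);\,X_t=x],
\end{equation}
where
\[
\mathcal E_t(b,B):=\exp\Big(\int_0^tb_s(X_s)\,\d B_s(X_s)-\frac12\int_0^tb_s(X_s)^2\,\d s\Big).
\]
Indeed, It\^o's formula for $\mathcal E_t$ and the Markov property of $X$ show that the right side of \eqref{FK} satisfies the mild form of \eqref{lin}. The paths of $v$ are continuous in $\ell^1$. The mass $\|v_t\|_1$ is a positive $L^2$-martingale with quadratic variation $\int_0^t\|b_sv_s\|_2^2\,\d s$.

Since $\sum_yp_t(x-y)=1$, Jensen's inequality in \eqref{FK} shows that for $q\ge1$,
\begin{equation}\label{mom}
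\E[v_t(x)^q]\le\e^{Ct}\sum_yw(y)^qp_t(x-y),\qquad \E\|v_t\|_q^q\le\e^{Ct}\|w\|_q^q,
\end{equation}
where $C$ depends only on $q$ and the bound on $b$. The solution of \eqref{SHE}, started from any $w\in\ell^1_+$, solves \eqref{lin} with $b=\lambda\sigma(u)/u$. Here and below $0/0:=0$.

When $b\equiv\beta$, let $Z_{s,t}(y,x)$ be the solution at $(t,x)$ started from $\delta_y$ at time $s$. We write
\[
(wZ_{s,t})(x):=\sum_yw(y)Z_{s,t}(y,x),\qquad Z_t:=Z_{0,t}(0,\cdot),
\]
so that $W_t=\|Z_t\|_1$. The kernels $Z_{s,t}$ compose as matrices, are independent over disjoint time intervals, and are translation invariant in law. Reversing time and reflecting space in \eqref{FK} gives, for fixed $t$ and $x$,
\begin{equation}\label{rev}
\{Z_{0,t}(y,x)\}_{y\in\Z^d}\overset{\rm law}=\{Z_t(x-y)\}_{y\in\Z^d}.
\end{equation}

The first lemma adds noise to \eqref{lin} or removes noise from it.

\begin{lemma}\label{lem:couple}
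Let $v$ solve \eqref{lin} with respect to a filtration $(\F_t)$. The following hold on an extension of the probability space, with extended filtration $(\F_t')$.
\begin{enumerate}
\item[(a)] Let $\hat b>0$ be a coefficient with $\hat b\ge|b|$. There is a Brownian field $\hat B$ such that the solution $\hat v$ of \eqref{lin} for $(\hat b,\hat B)$ satisfies $v_t=\E[\hat v_t\mid\F_\infty]$.
\item[(b)] Suppose $|b|\ge\beta>0$, and let $\rho:=(b^2-\beta^2)^{1/2}$. There are independent $(\F'_t)$-Brownian fields $\tilde B,B'$ with the following property. If $Z$ is built from $(\beta,\tilde B)$, then $M_s:=(v_sZ_{s,t})(x)$, $0\le s\le t$, is a martingale for $\F'_s\vee\sigma(\tilde B)$, and
\[
\d M_s=\sum_y\rho_s(y)v_s(y)Z_{s,t}(y,x)\,\d B'_s(y).
\]
In particular, $wZ_{0,t}=\E[v_t\mid\tilde B]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B^\circ$ be a Brownian field independent of $\F_\infty$. For (a), put $\rho:=(\hat b^2-b^2)^{1/2}$ and $\d\hat B:=(b\,\d B+\rho\,\d B^\circ)/\hat b$. Then $\mathcal E_t(\hat b,\hat B)=\mathcal E_t(b,B)\mathcal E_t(\rho,B^\circ)$, and the last factor has conditional mean one given $\F_\infty$ and $X$.

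For (b), put
\[
\d\tilde B:=(\beta\,\d B+\rho\,\d B^\circ)/b,\qquad \d B':=(\rho\,\d B-\beta\,\d B^\circ)/b .
\]
By L\'evy's theorem these are independent $(\F_t')$-Brownian fields. Hence $B'$ remains Brownian for $\F'_s\vee\sigma(\tilde B)$. Since $b\,\d B=\beta\,\d\tilde B+\rho\,\d B'$, formula \eqref{FK} gives
\[
M_s=\sum_yw(y)\,\mathbf E_y\big[\mathcal E_t(\beta,\tilde B)\,\mathcal E_s(\rho,B');\,X_t=x\big].
\]
Now apply It\^o's formula to $\mathcal E_s(\rho,B')$ and use the stochastic Fubini theorem.
\end{proof}

The next lemma bounds the effect of added noise on a norm.

\begin{lemma}\label{lem:ito}
Let $1<q\le r\le2$. Let $M=(M^i)$ be a countable family of nonnegative continuous local martingales such that
\[
\d M^i_s=\sum_yf_s(y)g^i_s(y)\,\d B_s(y),\qquad 0\le g_s^i(y)\le M^i_s .
\]
Then, with norms taken over the index $i$,
\[
\E\|M_t\|_r^q\le\E\|M_0\|_r^q+\sum_y\int_0^t\E\big[f_s(y)^2\|g_s(y)\|_r^q\big]\,\d s .
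\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that the family is finite. Let $\Phi(\xi):=\|\xi\|_r^q$. If $\xi_i>0$ and $0\le g_i\le\xi_i$ for all $i$, then
\[
D^2\Phi(\xi)[g,g]\le q(r-1)\|\xi\|_r^{q-r}\sum_i\xi_i^{r-2}g_i^2\le2\|g\|_r^q .
\]
In the first step we dropped a term that has the sign of $q-r$. Apply It\^o's formula to $\Phi((M^i+\delta)_i)$, localize, use Fatou's lemma, and let $\delta\downarrow0$.
\end{proof}

Finally, we show that the solution becomes uniformly small in every phase.

\begin{lemma}\label{lem:sup}
For every $\lambda>0$, $\|u_t\|_\infty\to0$ almost surely.
\end{lemma}

\begin{proof}
Fix $L>c_0$, and let $T$ be the first time at which $m_t=L$, so that $\P\{T<\infty\}\le c_0/L$. Let $v$ solve \eqref{lin} with $w=u_0$ and $b_t=\mathbf 1_{\{t<T\}}\lambda\sigma(u_t)/u_t$. Then $\|v_t\|_1\le L$, so $f(s):=\E\|b_sv_s\|_2^2$ is integrable on $(0,\infty)$. The It\^o isometry and dominated convergence give
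\[
\E\|v_t\|_2^2=c_0^2K_2(t)+\int_0^tK_2(t-s)f(s)\,\d s\to0 .
\]
Because $\langle v,\mathcal Gv\rangle\le0$, the process $\|v_t\|_2^2-\int_0^t\|b_sv_s\|_2^2\,\d s$ is an $L^1$-bounded supermartingale. Hence $\|v_t\|_2$ converges a.s., necessarily to zero. Since $u=v$ on $\{T=\infty\}$, it remains to let $L\to\infty$.
\end{proof}

\section{The linear system}

We begin with the familiar properties of the free energy.

\begin{lemma}\label{lem:free}
The limit $\Lambda$ exists and is continuous and nondecreasing on $[0,\infty)$, with $\Lambda(0)=0$. For every $\theta\in\R$,
\begin{equation}\label{conc}
\limsup_{t\to\infty}t^{-1}\log\E\big[(W_t^\beta)^\theta\big]\le-\theta\Lambda(\beta)+\tfrac12\theta^2\beta^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Jensen's inequality, $\E\log W_t$ is superadditive in $t$ and lies in $[-\beta^2t/2,0]$. So the limit exists. By \eqref{FK} and H\"older's inequality, $\beta^2/2-\Lambda(\beta)$ is convex on $\R$, and hence continuous. Monotonicity follows from Lemma \ref{lem:couple}(a).

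The Malliavin derivative of $\log W_t$ at $(s,y)$ is $\beta\,\mathbf E_0[\mathcal E_t(\beta,B);X_s=y]/W_t$. It is nonnegative and sums to $\beta$ over $y$. By the Clark--Ocone formula, $\log W_t-\E\log W_t$ is therefore a stochastic integral with quadratic variation at most $\beta^2t$. This gives \eqref{conc}.
\end{proof}

For $r\ge1$, define the space-time norm
\[
\N_r:=\Big(\sum_{n=0}^\infty\sum_{x\in\Z^d}Z_n(x)^r\Big)^{1/r}.
\]
The rest of this section proves the following. It is essential later that $r-q$ can be made small.

\begin{proposition}\label{pr:lin}
Suppose that $\beta>0$ and $\Lambda(\beta)=0$. For every $\eps>0$ there are $1<q<r\le2$ such that $r-q\le\eps$ and $\E[\N_r^q]<\infty$.
\end{proposition}

Fix $\beta>0$, and set
\[
F_q(t):=\sum_x\E[Z_t(x)^q],\qquad p_*:=\sup\{q\ge1:\ F_q(t)\le1\text{ for all }t\}.
\]
We have $F_1\equiv1$. By H\"older's inequality and Fatou's lemma, $F_q\le1$ for every finite $q\in[1,p_*]$. For $q\ge1$ and a stopping time $T$, we have on $\{T<\infty\}$
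\begin{equation}\label{two}
F_q(t)\|Z_T\|_q^q\le\E\big[\|Z_{T+t}\|_q^q\mid\F_T\big]\le\e^{Ct}\|Z_T\|_q^q .
\end{equation}
The lower bound follows from $(\sum_i\xi_i)^q\ge\sum_i\xi_i^q$, and the upper bound from \eqref{mom}. In particular $F_q$ is supermultiplicative. Also $F_q(t)\ge p_t(0)^q\ge\e^{-qt}$. Consequently,
\begin{equation}\label{grow}
\liminf_{t\to\infty}t^{-1}\log F_q(t)>0\qquad\text{for every }q>p_* .
\end{equation}
We write $\hat f(\theta):=\int_0^\infty\e^{-\theta t}f(t)\,\d t$.

\begin{lemma}\label{lem:one}
If $p_*=1$, then $\Lambda(\beta)>0$.
\end{lemma}

\begin{proof}
Let $\eps:=1/(20d)$. By \eqref{grow} there is $\gamma>0$ such that $F_{1+\eps}(k)\ge\e^{\gamma k}$ for all large $k$. Define $\pi(z):=\sum_x\E[Z_k(x);Z_k(x)\ge z]$, so that
\[
F_{1+\eps}(k)=\int_0^\infty\eps z^{\eps-1}\pi(z)\,\d z .
\]
If $\pi(z)\le z^{-2\eps}$ for all $z\ge\e^{\gamma k/2}$, then this integral is at most $\e^{\eps\gamma k/2}+1$, which is impossible for large $k$. So we may choose $z\ge\e^{\gamma k/2}$ with $\pi(z)\ge z^{-2\eps}$. Put $n:=\lceil z^{2\eps}\rceil$ and $t:=nk$. For large $k$ we have $t\le z^{3\eps}$.

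Let $\mathcal A$ be the event that $Z_{(i-1)k,ik}(y,x)\ge z$ for some $1\le i\le n$, some $|y|\le t^2$ and some $x$. By Markov's inequality, for large $k$,
\[
\P(\mathcal A)\le n(2t^2+1)^d/z\le z^{-1/2}.
\]
Let $Q$ be the probability law of $(B,x_1,\dots,x_n)$ whose density with respect to $\P$ times counting measure is $\prod_{i=1}^n\zeta_i$, where $\zeta_i:=Z_{(i-1)k,ik}(x_{i-1},x_i)$ and $x_0:=0$. Under $Q$, the field $B$ has law $W_t\,\d\P$ and $(x_i)$ has the law of $(X_{ik})$. The $\zeta_i$ are i.i.d.\ under $Q$, with $Q\{\zeta_i\ge z\}=\pi(z)$. By \eqref{walk}, for large $k$,
\[
Q(\mathcal A)\ge1-(1-z^{-2\eps})^n-\e^{2t-t^2/R}\ge\tfrac12 .
\]
The entropy inequality now gives
\[
\E[W_t\log W_t]\ge Q(\mathcal A)\log\frac1{\P(\mathcal A)}-\log2\ge\tfrac14\log z-\log2 .
\]

Under $Q$, the variable $Z_t(x)/W_t$ has mean $p_t(x)$. Jensen's inequality therefore yields
\[
\sum_x\E[Z_t(x)\log Z_t(x)]\ge\E[W_t\log W_t]+\sum_xp_t(x)\log p_t(x).
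\]
Since $X_t$ has variance $O(t)$, its entropy is at most $d\log t\le\frac3{20}\log z$ for large $k$. So the left side is positive for large $k$.

That left side is the derivative of $\theta\mapsto F_\theta(t)$ at $\theta=1$, and $F_\theta(t)$ is finite for all $\theta>0$. Hence $F_\theta(t)<1$ for some $\theta\in(0,1)$. Subadditivity of $\xi\mapsto\xi^\theta$ gives $\E[W_{jt}^\theta]\le F_\theta(t)^j$ for all $j\ge1$. By Jensen's inequality, $\Lambda(\beta)\ge-(\theta t)^{-1}\log F_\theta(t)>0$.
\end{proof}

\begin{lemma}\label{lem:tail}
If $p_*<r<\infty$, then $\P\{\N_r>z\}\le Cz^{-p_*}$ for all $z\ge1$.
\end{lemma}

\begin{proof}
Write $p:=p_*$. For a stopping time $T$ and $\theta>0$, the lower bound in \eqref{two} gives
\[
\hat F_p(\theta)\ge\E\big[\e^{-\theta T}\|Z_T\|_p^p;\,T<\infty\big]\,\hat F_p(\theta).
\]
Since $0<\hat F_p(\theta)<\infty$, we may cancel it and let $\theta\downarrow0$. Let $T_z$ be the first time at which $\|Z_t\|_p\ge z$, and let $S:=\sup_t\|Z_t\|_p$. Taking $T=T_z$, we obtain
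\begin{equation}\label{max}
\P\{S>z\}\le\P\{T_z<\infty\}\le z^{-p}.
\end{equation}

Let $Y_t:=\|Z_t\|_r^r$. By \eqref{grow}, there is an integer $k$ with $F_r(k)\ge2$. For a bounded stopping time $T$, the two bounds in \eqref{two} give
\[
2\,\E\sum_{n<T}Y_n\le\E\sum_{n<T}Y_{n+k}\le\E\sum_{n<T}Y_n+\E\sum_{T\le n<T+k}Y_n\le\E\sum_{n<T}Y_n+C\,\E Y_T .
\]
Take $T=T_z\wedge t$. Then $Y_T\le\|Z_T\|_p^r\le(S\wedge z)^r$ by continuity of paths. Letting $t\to\infty$ and using \eqref{max}, we find that
\[
\E\sum_{n<T_z}Y_n\le C\,\E[(S\wedge z)^r]\le Cz^{r-p}.
\]
Therefore $\P\{\N_r>z\}\le\P\{T_z<\infty\}+z^{-r}\E\sum_{n<T_z}Y_n\le Cz^{-p}$.
\end{proof}

\begin{lemma}\label{lem:two}
If $p_*\ge2$, then $\E[\N_q^q]<\infty$ for some $q\in(1,2]$.
\end{lemma}

\begin{proof}
By the upper bound in \eqref{two}, it suffices to find $q\in(1,2]$ with $\int_0^\infty F_q<\infty$. The It\^o isometry gives $F_2=K_2+\beta^2K_2*F_2$. Since $F_2\le1$, for every $\theta>0$ we get
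\begin{equation}\label{lap}
\beta^2\hat K_2(\theta)<1,\qquad \hat F_2(\theta)=\frac{\hat K_2(\theta)}{1-\beta^2\hat K_2(\theta)} .
\end{equation}
Thus $\beta^2\int_0^\infty K_2\le1$, which forces $d\ge3$. If this inequality is strict, then $q=2$ works. So assume that $\beta^2\int_0^\infty K_2=1$.

\emph{Step 1: $p_*<3$.} By \eqref{walk},
\[
1-\beta^2\hat K_2(\theta)=\beta^2\int_0^\infty(1-\e^{-\theta t})K_2(t)\,\d t\le C\sqrt\theta .
\]
So $\hat F_2(\theta)\ge c\theta^{-1/2}$ for $\theta\le1$. The Laplace transform of a square-integrable function is $o(\theta^{-1/2})$ as $\theta\downarrow0$. Hence $\int_0^\infty F_2^2=\infty$.

Let $X^1,X^2,X^3$ be independent walks started at the origin. Let $L_{ij}$ be the time that $X^i$ and $X^j$ spend together up to time $t$, and let $L_{123}$ be the time that all three spend together. By \eqref{FK},
\begin{align*}
F_2(t)&=\mathbf E\big[\e^{\beta^2L_{12}};\,X^1_t=X^2_t\big],\\
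F_3(t)&=\mathbf E\big[\e^{\beta^2(L_{12}+L_{13}+L_{23})};\,X^1_t=X^2_t=X^3_t\big].
\end{align*}
Define $H(t)$ in the same way as $F_3(t)$, but without the term $L_{23}$. Conditioning on $X^1$ and using Jensen's inequality, we get $H\ge F_2^2$. Thus $\beta^2\hat H(\theta)\ge1$ for some $\theta>0$.

Now use $L_{23}\ge L_{123}$ and expand $\e^{\beta^2L_{123}}$ in a power series. The Markov property and translation invariance give
\[
F_3\ge\sum_{j\ge0}\beta^{2j}H^{*(j+1)} .
\]
Hence $\hat F_3(\theta)=\infty$. So $F_3$ is unbounded, and $p_*<3$.

\emph{Step 2: slow growth.} Put $I_q(t):=\int_0^tF_q$. Let $q'<p_*<r$. For an integer $N\ge1$, H\"older's inequality gives
\[
\sum_{n\le N}\sum_{|x|\le N^2}Z_n(x)^{q'}\le CN^{(2d+1)(1-q'/r)}\N_r^{q'},
\]
and $\E[\N_r^{q'}]<\infty$ by Lemma \ref{lem:tail}. By \eqref{walk} and \eqref{mom}, the sites $|x|>N^2$ contribute $O(1)$ in expectation. In view of \eqref{two}, for each $\eps>0$ we have $I_{q'}(t)=O(t^\eps)$ once $q'$ is close enough to $p_*$.

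Interpolating between $I_{q'}$ and $I_1(t)=t$, we obtain
\[
I_q(t)=O\big(t^{(p_*-q)/(p_*-1)+\eps}\big)\qquad\text{for all }1<q<p_*,\ \eps>0 .
\]
By Step 1, $(p_*-2)/(p_*-1)<1/2$. We can therefore fix $q\in(5/3,2)$ so close to $2$ that
\begin{equation}\label{slow}
I_q(t)=o(t^\alpha),\qquad\text{where }\alpha:=(3q-5)/2\in(0,\tfrac12).
\end{equation}
Since $d\ge3$, \eqref{walk} gives $K_q(t)\le C(1+t)^{-1-\alpha}$.

\emph{Step 3: a finite-size criterion.} For $k,t\ge0$, let
\[
\phi_k(t):=\E\|p_tZ_{t,t+k}\|_q^q=\E\|Z_k*p_t\|_q^q,
\]
where the equality follows from \eqref{rev}. Apply Lemma \ref{lem:ito}, with $r=q$ and $f=\beta$, to $M_s:=Z_s*p_{t+k-s}$, $0\le s\le k$. Here $g^x_s(y)=Z_s(y)p_{t+k-s}(x-y)$, so
\[
\phi_k(t)\le K_q(t+k)+\beta^2\int_0^kF_q(s)K_q(t+k-s)\,\d s .
\]
It follows that
\[
\int_0^\infty\phi_k\le C(1+k)^{-\alpha}+C\int_0^kF_q(s)(1+k-s)^{-\alpha}\,\d s .
\]
The average of the right side over $k\in[0,L]$ is at most $CL^{-\alpha}(1+I_q(L))$, which tends to zero by \eqref{slow}. So we may fix $k$ with $\beta^2\int_0^\infty\phi_k\le1/2$.

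Next apply Lemma \ref{lem:ito} to $M_s:=(Z_s*p_{t-s})Z_{t,t+k}$, $0\le s\le t$. This is a martingale in the filtration enlarged by the increments of $B$ after time $t$. Now $g_s(y)=Z_s(y)\,p_{t-s}(\cdot-y)Z_{t,t+k}$, and independence gives
\[
F_q(t+k)\le\phi_k(t)+\beta^2\int_0^tF_q(s)\phi_k(t-s)\,\d s .
\]
Integrating over $t\in[0,L]$, we get $I_q(L+k)-I_q(k)\le(2\beta^2)^{-1}+\frac12I_q(L)$. Hence $I_q$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:lin}]
By Lemma \ref{lem:one}, $p_*>1$. If $p_*<2$, choose $1<q<p_*<r\le2$ with $r-q\le\eps$ and apply Lemma \ref{lem:tail}. If $p_*\ge2$, let $r$ be the exponent from Lemma \ref{lem:two} and take $q$ slightly smaller.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

\subsection{The rate of dissipation}

Choose $\beta_2>\lambda\overline a$ and $0<\beta_1<\lambda\underline a$; if $\underline a=0$, take $\beta_1=0$. There is $z_0>0$ such that $\beta_1\le\lambda|\sigma(z)|/z\le\beta_2$ for $0<z\le z_0$.

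Suppose first that $u$ starts from some $w\in\ell^1_+$ such that $\sum_yw(y)^\theta<\infty$ for all $\theta>0$. Let $T:=\inf\{t:\|u_t\|_\infty>z_0\}$. Define $b_t(x):=\lambda\sigma(u_t(x))/u_t(x)$ if $t<T$ and $u_t(x)>0$, and $b_t(x):=\beta_2$ otherwise. Then $\beta_1\le|b|\le\beta_2$, and the solution $v$ of \eqref{lin} equals $u$ on $\{T=\infty\}$.

Fix $\theta\in(0,1)$. Lemma \ref{lem:couple}(b), followed by concavity and subadditivity of $\xi\mapsto\xi^\theta$, gives
\[
\E\|v_t\|_1^\theta\le\sum_yw(y)^\theta\;\E\big[(W_t^{\beta_1})^\theta\big].
\]
For $\beta_1=0$ this is immediate from Jensen's inequality. Lemma \ref{lem:couple}(a), followed by two uses of the convexity of $\xi\mapsto\xi^{-\theta}$, gives
\[
\E\|v_t\|_1^{-\theta}\le\|w\|_1^{-\theta}\,\E\big[(W_t^{\beta_2})^{-\theta}\big].
\]
Apply Doob's inequality to the supermartingale $\|v_t\|_1^\theta$ on $[n,\infty)$ and to the submartingale $\|v_t\|_1^{-\theta}$ on $[0,n]$. Then \eqref{conc} and the Borel--Cantelli lemma show that a.s.
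\[
-\Lambda(\beta_2)-\frac{\theta\beta_2^2}2\le\liminf_{t\to\infty}\frac{\log\|v_t\|_1}t\le\limsup_{t\to\infty}\frac{\log\|v_t\|_1}t\le-\Lambda(\beta_1)+\frac{\theta\beta_1^2}2 .
\]

Now return to $u_0=c_0\delta_0$. For every integer $n$ and $\theta\in(0,1)$, we have $\E\sum_yu_n(y)^\theta\le c_0^\theta\sum_yp_n(y)^\theta<\infty$. By the Markov property at time $n$, the preceding bounds hold for $m_t$ a.s.\ on the event $\{\sup_{t\ge n}\|u_t\|_\infty\le z_0\}$. By Lemma \ref{lem:sup}, the union of these events has probability one. Let $\theta\downarrow0$, $\beta_1\uparrow\lambda\underline a$ and $\beta_2\downarrow\lambda\overline a$. Since $\Lambda$ is continuous, \eqref{rate} follows.\qed

\subsection{The subcritical and critical phases}\label{sec:crit}

We prove the following statement in every dimension.

\begin{proposition}\label{pr:surv}
Suppose that $\beta>0$, $\Lambda(\beta)=0$, and $\lambda|\sigma(z)|\le\beta z+O(z^{1+\eps})$ as $z\downarrow0$ for some $\eps>0$. Then $m_\infty>0$ a.s.
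\end{proposition}

\begin{proof}
Take $q$ and $r$ from Proposition \ref{pr:lin}, and put $D:=\E[\N_r^q]$. Since $r-q\le\eps$ and $\sigma$ is Lipschitz,
\begin{equation}\label{excess}
\big(\lambda^2\sigma(z)^2/z^2-\beta^2\big)_+\le Cz^{r-q}\qquad\text{for all }z>0 .
\end{equation}
For $A\ge0$ and $w\in\ell^1_+$, define
\[
V(A,w):=\E\Big[\Big(A+\sum_{n\ge0}\|wZ_{0,n}\|_r^r\Big)^{q/r}\Big].
\]
The quantity inside the expectation is the $q$-th power of the norm of an affine function of $w$. So $V$ is convex in $w$. Moreover $V(A,w)\ge(A+\|w\|_r^r)^{q/r}$, and Minkowski's inequality gives $V(0,w)\le D\|w\|_1^q$. In Steps 1--3, $u$ starts from an arbitrary $w\in\ell_+^1$, and no constant depends on $w$ or $A$.

\emph{Step 1: one unit of time.} With $A':=A+\|w\|_r^r$, we claim that
\begin{equation}\label{step}
\E V(A',u_1)\le V(A,w)+C_1\|w\|_r^r .
\end{equation}
Let $b:=\lambda\sigma(u)/u$ and $\hat b:=|b|\vee\beta$, and take $\hat v$ from Lemma \ref{lem:couple}(a). By convexity, $\E V(A',u_1)\le\E V(A',\hat v_1)$. Now apply Lemma \ref{lem:couple}(b) to $\hat v$. By \eqref{excess}, the excess coefficient satisfies $\rho^2=(b^2-\beta^2)_+\le Cu^{r-q}$.

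For $0\le s\le1$, let $M_s$ be the family that consists of the constant $(A')^{1/r}$ and the martingales
\[
M_s^{n,x}:=(\hat v_sZ_{s,n})(x)\qquad[n\ge1,\ x\in\Z^d].
\]
Then $\E\|M_0\|_r^q=V(A,w)$ and $\E\|M_1\|_r^q=\E V(A',\hat v_1)$. Lemma \ref{lem:ito} applies, with $f=\rho$ and $g_s^{n,x}(y)=\hat v_s(y)Z_{s,n}(y,x)$.

The kernels $Z_{s,n}$ are independent of $(\rho_s,\hat v_s)$. Conditioning at time $1$ and using the bound on $V(0,\cdot)$, we also have
\[
\E\Big[\Big(\sum_{n\ge1}\|Z_{s,n}(y,\cdot)\|_r^r\Big)^{q/r}\Big]\le D\,\E[W_{1-s}^q]\le C .
\]
Consequently,
\begin{align*}
\E V(A',\hat v_1)-V(A,w)&\le C\int_0^1\sum_y\E\big[u_s(y)^{r-q}\hat v_s(y)^q\big]\,\d s\\
&\le C\int_0^1\E\big[\|u_s\|_r^r+\|\hat v_s\|_r^r\big]\,\d s .
\end{align*}
By \eqref{mom}, this proves \eqref{step}.

\emph{Step 2: absorbing the error.} Let $\eta:=\|w\|_1$ and $A_n:=\sum_{j<n}\|u_j\|_r^r$. By \eqref{step} and the Markov property, $V(A_n,u_n)-C_1A_n$ is a supermartingale. Choose $\delta>0$ with $C_1\delta^{1-q/r}\le1/2$, and define the stopping time
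\[
N:=\inf\{n\ge0:\ A_{n+1}>\delta\}.
\]
Since $A_{N\wedge j}\le\delta$, optional stopping gives
\[
\E\big[A_{(N\wedge j)+1}^{q/r}\big]\le D\eta^q+C_1\E[A_{N\wedge j}]\le D\eta^q+\tfrac12\E\big[A_{(N\wedge j)+1}^{q/r}\big].
\]
These expectations are finite by \eqref{mom}. Letting $j\to\infty$, we obtain
\begin{equation}\label{boot}
\E\big[A_{N+1}^{q/r}\big]\le2D\eta^q,\qquad \P\{N<\infty\}\le C\eta^q .
\end{equation}

\emph{Step 3: a small mass survives.} We use Burkholder's inequality \cite[Theorem 20.1]{Bu}: for nonnegative random variables $\xi_n$ and $0<\gamma\le1$,
\[
\E\Big[\Big(\sum_n\xi_n\Big)^\gamma\Big]\le2\,\E\Big[\Big(\sum_n\E[\xi_n\mid\F_n]\Big)^\gamma\Big].
\]
Take $\gamma=q/2$ and $\xi_n=\mathbf 1_{\{n<N\}}\int_n^{n+1}\|u_s\|_2^2\,\d s$. By \eqref{mom}, \eqref{boot} and $r\le2$,
\[
\E\big[\langle m\rangle_N^{q/2}\big]\le C\,\E\Big[\Big(\sum_{n<N}\|u_n\|_2^2\Big)^{q/2}\Big]\le C\,\E\big[A_N^{q/r}\big]\le C\eta^q .
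\]
The Burkholder--Davis--Gundy inequality gives $\E\sup_{t\le N}m_t^q\le C\eta^q$. In particular $\E m_N=\eta$. By H\"older's inequality and \eqref{boot},
\[
\E[m_N;\,N<\infty]\le(C\eta^q)^{1/q}(C\eta^q)^{1-1/q}=C\eta^q .
\]
Since $q>1$, there is $\eta_0>0$ such that this is at most $\eta/2$ whenever $\eta\le\eta_0$. For such $\eta$, another use of H\"older's inequality yields
\[
\eta/2\le\E[m_N;\,N=\infty]\le C\eta\,\P\{m_\infty>0\}^{1-1/q}.
\]
So there is $c>0$ such that $\P\{m_\infty>0\}\ge c$ for every $w\in\ell^1_+$ with $\|w\|_1\le\eta_0$.

\emph{Step 4: probability one.} Return to $u_0=c_0\delta_0$. Since $m_n>0$ a.s., Step 3 and the Markov property give $\P\{m_\infty>0\mid\F_n\}\ge c$ on $\{m_n\le\eta_0\}$. On the event $\{m_\infty=0\}$, this holds for all large $n$. On the same event, L\'evy's zero-one law says that these conditional probabilities tend to zero a.s. Hence $\P\{m_\infty=0\}=0$.
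\end{proof}

\subsection{The location of the phase transition}

Take $\sigma(z)=z$ and $\lambda=\beta>0$. By \eqref{rate} and Proposition \ref{pr:surv}, this system is globally dissipative if and only if $\Lambda(\beta)>0$. The theorem of \cite{CCKK} quoted in the Introduction now shows that $\beta_c=0$ for $d\le2$ and that $0<\beta_c<\infty$ for $d\ge3$. By continuity, $\Lambda(\beta_c)=0$. Part (ii) of Theorem \ref{th:main} is therefore Proposition \ref{pr:surv} with $\beta=\beta_c$.\qed

\section{Proof of Theorem \ref{th:ex}}

We first check that changing $\sigma$ very close to zero has little effect at a fixed time. Suppose that $\sigma$ and $\tilde\sigma$ are $3$-Lipschitz, vanish at zero, and agree on $[z,\infty)$. Then $|\sigma(\xi)-\tilde\sigma(\xi)|^2\le36z\xi$ for all $\xi\ge0$. Drive the two solutions by the same noise, and set
\[
\Delta(t):=\lambda^2\int_0^t\E\|\sigma(u_s)-\tilde\sigma(\tilde u_s)\|_2^2\,\d s .
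\]
By the It\^o isometry, $\E|m_t-\tilde m_t|^2=\Delta(t)$ and $\E\|u_t-\tilde u_t\|_2^2\le\Delta(t)$. Thus $\Delta'\le\lambda^2(18\Delta+72c_0z)$, and Gronwall's lemma gives
\begin{equation}\label{stab}
\E|m_t-\tilde m_t|^2\le4c_0\e^{18\lambda^2t}z .
\end{equation}

Let sequences $h_n\in[1,2]$ and $\eps_n>0$ be given. We shall take $\sigma(z):=z\,h(-\log|z|)$ for a smooth function $h:\R\to[1,2]$ of the following form, where the points $y_n\ge y_{n-1}+2$ are to be chosen:
\begin{itemize}
\item $h=h_1$ on $(-\infty,y_1]$, and $h=h_n$ on $[y_{n-1}+2,y_n]$ for $n\ge2$;
\item on $[y_n,y_n+2]$, $h$ passes from $h_n$ to $h_{n+1}$ with $|h'|\le|h_{n+1}-h_n|$.
\end{itemize}
Then $\sigma$ is $3$-Lipschitz and $|z|\le|\sigma(z)|\le2|z|$.

Suppose that $y_1,\dots,y_{n-1}$ have been chosen. Let $\sigma_n$ be the function obtained by keeping $h=h_n$ from then on, and let $m^{(n)}$ be the corresponding mass. We work with the two values $\lambda\in\{\frac34\beta_c,\beta_c\}$. Since $\sigma_n'(0)=h_n$, Corollary \ref{cor} provides $t_n\ge n\vee(n/\eps_n)$ such that, for both values,
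\[
\P\big\{|\log m^{(n)}_{t_n}+t_n\Lambda(\lambda h_n)|>\eps_nt_n/2\big\}\le2^{-n}.
\]
The final function $\sigma$ will agree with $\sigma_n$ on $[\e^{-y_n},\infty)$, and $m^{(n)}_{t_n}>0$ a.s. By \eqref{stab}, we can choose $y_n$ so large that, whatever the later choices,
\[
\P\big\{|\log m_{t_n}-\log m^{(n)}_{t_n}|>\eps_nt_n/2\big\}\le2^{-n}.
\]
This completes the construction. By the Borel--Cantelli lemma, for both values of $\lambda$,
\begin{equation}\label{along}
|t_n^{-1}\log m_{t_n}(\lambda)+\Lambda(\lambda h_n)|\le\eps_n\qquad\text{for all large $n$, a.s.}
\end{equation}

For (i), take $h_n:=1+1/n$ and $\eps_n:=\Lambda(\beta_ch_n)/2>0$. Then $\sigma'=h-h'$ tends to $1$ at the origin. So $\sigma$ is continuously differentiable, and $\lambda_c=\beta_c$ by Corollary \ref{cor}. By \eqref{along}, $m_{t_n}(\beta_c)\le\e^{-\eps_nt_n}\le\e^{-n}$ for all large $n$. Hence $m_\infty(\lambda_c)=0$ a.s.

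For (ii), let $h_n$ alternate between $1$ and $2$, and take $\eps_n:=1/n$. Then $\underline a=1$ and $\overline a=2$. By \eqref{rate} and \eqref{along}, for both values of $\lambda$, almost surely,
\[
\liminf_{t\to\infty}\frac{\log m_t}t=-\Lambda(2\lambda)<0,\qquad
\limsup_{t\to\infty}\frac{\log m_t}t=-\Lambda(\lambda)=0 .
\]
In particular the system is globally dissipative at $\frac34\beta_c$, so $\lambda_c\le\frac34\beta_c$. The value $\lambda=\beta_c$ therefore has the required properties.\qed

\end{document}
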